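\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage{hyperref}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sm}{\mathrm{sm}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Quasi-compactness of N\'eron models, via differences of smooth points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmes proved that a N\'eron model of the jacobian of a regular, generically smooth nodal curve over a regular excellent base is automatically of finite type. We give a short direct proof, which does not need the base to be excellent.
\end{abstract}

\section{Introduction}

Let $S$ be a regular scheme, and let $C/S$ be a nodal curve with regular total space which is smooth over a dense open $U \subseteq S$. A N\'eron model of the jacobian of $C_U/U$, in the sense of \cite{Hol19}, is a smooth separated model $N/S$ with the N\'eron mapping property. Quasi-compactness is not part of the definition, but Holmes showed in \cite[Theorem 2.1]{Hol17} that it follows when $S$ is excellent. This note gives a simpler proof, valid for every regular $S$.

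The difficulty is one of uniformity. An example of Oesterl\'e \cite[10.1/11]{BLR} shows that, for N\'eron models of general smooth groups, quasi-compactness cannot be tested on fibres. Holmes starts from the result of \cite{Hol19} that the closure of the unit section in the Picard space is flat, with quotient $N$. He passes to an \'etale cover and stratifies the base by dual graphs. Through all the points of a stratum he then constructs traits along which the thicknesses of the nodes have a common bound. This last construction is where excellence is used.

We obtain the uniformity from the smooth locus $C^{\sm}$ of $C/S$ instead. The component group of each geometric fibre of $N$ is torsion, and is generated by differences $p-q$ of smooth points of the curve. These differences are parametrised, for all fibres at once, by $C^{\sm}\times_S C^{\sm}$, which is quasi-compact over $S$. Being killed by a given integer in the component group is an open condition, so locally on $S$ one integer kills them all, and the theorem follows. We need no stratification, no specialisation maps of labelled graphs and no bounds on thicknesses. Nor do we need the flatness and quotient results of \cite{Hol19}.

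The ideas of covering $N$ by a bounded family of line bundles and of studying a fibre along a trait are taken from \cite{Hol17}. The extension of line bundles in Step 1 below and the computation in Lemma \ref{lem:vertical} are classical; see \cite{Ray70}, \cite[\S\S 9.5--9.6]{BLR}, \cite{Edi98} and, over higher-dimensional bases, \cite{Hol19}. The compactness argument of Steps 3 and 4 is the part that I have not found elsewhere.

Later work allows N\'eron models to be non-separated and $C$ to be singular. Poiret \cite{Poi22} constructs such models over regular excellent bases and determines when they are separated. Holmes, Molcho, Orecchia and Poiret \cite{HMOP23} use logarithmic and tropical jacobians to show, among other things, that separatedness implies quasi-compactness for log curves over log regular bases. We keep the hypothesis of \cite{Hol17} that $C$ is regular, and as there we impose no condition on $S\setminus U$.

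\section{The N\'eron model is quasi-compact}

We first fix terminology and list the standard facts that we use. A morphism $C\to S$ is a \emph{nodal curve} if it is proper, flat and of finite presentation, and its geometric fibres are connected reduced curves whose only singularities are ordinary double points. Suppose that $S$ is regular and that $C$ is smooth over a dense open $U$, with jacobian $J/U$. A \emph{N\'eron model} of $J$ is a smooth separated algebraic space $N/S$ with $N_U=J$ such that, for every smooth algebraic space $T/S$, each $U$-morphism $T_U\to J$ extends uniquely to an $S$-morphism $T\to N$. In particular, the commutative group law of $J$ extends to $N$.

The \emph{multidegree} of a line bundle on a geometric fibre of $C$ is the list of its degrees on the irreducible components, and its \emph{total degree} is their sum. Let $P\subseteq \Pic_{C/S}$ be the subfunctor where the total degree is zero, and $P^0\subseteq P$ the subfunctor where the multidegree is zero. Both restrict to $J$ over $U$.

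\begin{itemize}
\item[(a)] $P$ is a smooth group algebraic space over $S$ \cite[8.3/1, 8.4/2]{BLR}. The subgroup $P^0$ is open, and is a separated $S$-scheme of finite type (\cite[9.2/13, 9.4/1]{BLR}, \cite[VI$_{\mathrm B}$, 5.5]{SGA3}). If $T$ is an $S$-scheme and $C_T\to T$ has a section, then every element of $P(T)$ comes from a line bundle on $C_T$ \cite[8.1/4]{BLR}.

\item[(b)] If $S$ is noetherian, the number of irreducible components of the geometric fibres of $C/S$ is bounded \cite[IV, 9.7.9]{EGA}.

\item[(c)] A noetherian local domain which is not a field is dominated by a discrete valuation ring of its fraction field \cite[II, 7.1.7]{EGA}. Every extension of the residue field of a discrete valuation ring is induced by an extension of discrete valuation rings \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}.

\item[(d)] Let $R$ be a complete discrete valuation ring with uniformiser $\pi$ and algebraically closed residue field. For a generically smooth nodal curve over $R$, the completed local ring at a node of the special fibre is $R[[x,y]]/(xy-\pi^e)$ for some $e\ge 1$, the \emph{thickness} of the node \cite[10.3.22]{Liu}.
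\end{itemize}

\begin{theorem}\label{thm:main}
Let $C$ be a nodal curve over a regular scheme $S$. Suppose that $C$ is regular, and smooth over a dense open $U\subseteq S$. If the jacobian $J$ of $C_U/U$ has a N\'eron model $N$ over $S$, then $N\to S$ is of finite type.
\end{theorem}

\begin{proof}
The statement is local on $S$, so we take $S$ noetherian. Since $N/S$ is smooth, it suffices to find a surjection onto $N$ from a quasi-compact scheme. Throughout, $k$ denotes an algebraically closed field with a morphism $\Spec k\to S$.

As $P$ is smooth over $S$, the identity of $J$ extends to a morphism
\[
\phi\colon P\to N.
\]
It is a homomorphism, by uniqueness in the mapping property for $P\times_S P$.

\begin{itemize}
\item[Step 1:] The map $\phi$ is surjective and open.

Choose an \'etale surjection $t\colon T\to N$ with $T$ a disjoint union of affine schemes. Since $C^{\sm}\to S$ is smooth and surjective, we may refine $T$ so that $C_T\to T$ has a section. Then $t|_{T_U}$ comes from a line bundle on $C_{T_U}$. The scheme $C_T$ is smooth over $C$, hence regular, so this bundle extends to $C_T$ (take the closure of a divisor). The extension has total degree zero because $T_U$ is dense in $T$. It thus defines $\ell\colon T\to P$, and $\phi\circ\ell=t$ since the two sides agree over $U$. Hence $\phi$ is surjective.

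Since $t$ is \'etale, the differential of $\phi_k\colon P_k\to N_k$ is surjective at the points of $\ell(T(k))$, and so everywhere by translation. As $P$ and $N$ are smooth over $S$, it follows that $\phi$ is smooth, and in particular open.

Let $H\subseteq N$ be the open subspace $\phi(P^0)$. For every $k$ we have $N(k)=\phi(P(k))$, and $H(k)=\phi(P^0(k))$ is a subgroup of it.

\item[Step 2:] Every $z\in N(k)$ has a positive multiple in $H(k)$.

We may assume that $z$ does not lie over $U$, since $H_U=N_U$. We are also free to enlarge $k$. By (c), we may then extend $\Spec k\to S$ to a morphism $\Spec R\to S$ sending the generic point into $U$, where $R$ is a complete discrete valuation ring with residue field $k$.

Write $z=\phi(L)$ with $L$ a line bundle on $C_k$. Lemma \ref{lem:vertical} below gives an integer $a\ge1$ and a Cartier divisor $D$ on $C_R$, supported on $C_k$, such that $L^{\otimes a}\otimes\OO(-D)|_{C_k}$ has multidegree zero. The point $\phi(\OO(D))\in N(R)$ is generically zero, hence zero because $N$ is separated. Therefore
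\[
az=\phi\bigl(L^{\otimes a}\otimes\OO(-D)|_{C_k}\bigr)\in H(k).
\]

\item[Step 3:] One multiple works for all differences of smooth points.

Consider the noetherian scheme $X=C^{\sm}\times_S C^{\sm}$ and the morphism
\[
\delta\colon X\to N,\qquad (p,q)\mapsto\phi(\OO(p-q)).
\]
The subsets $(j!\,\delta)^{-1}(H)$ of $X$, for $j\ge1$, are open. They increase with $j$ because each $H(k)$ is a group, and they cover $X$ by Step 2. So one of them is all of $X$. Thus there is an integer $n\ge1$ such that $n\delta$ factors through $H$.

\item[Step 4:] Covering $N$.

By (b), choose $r$ such that every $C_k$ has at most $r$ irreducible components. We claim that the morphism
\[
P^0\times_S X^{rn}\to N,\qquad (M,x_1,\dots,x_{rn})\mapsto \phi(M)+\sum_{i=1}^{rn}\delta(x_i)
\]
is surjective, where $X^{rn}$ is the fibre power over $S$. Its source is quasi-compact, so this will prove the theorem.

Let $z=\phi(L)\in N(k)$, and let $(d_1,\dots,d_c)$ be the multidegree of $L$, so that $c\le r$. Choose a smooth $k$-point $p_i$ on the $i$th component of $C_k$. Since $\sum d_i=0$, the divisor $\sum d_i(p_i-p_1)$ has the same multidegree as $L$, and so
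\begin{equation}\label{eq:generate}
z\equiv\sum_{i=1}^c d_i\,\delta(p_i,p_1)\pmod{H(k)}.
\end{equation}
By Step 3 this remains true when each $d_i$ is replaced by its remainder modulo $n$. The right side is then a sum of at most $rn$ values of $\delta$, and we make it exactly $rn$ by adding copies of $\delta(p_1,p_1)=0$. As $H(k)=\phi(P^0(k))$, the claim follows.\qedhere
\end{itemize}
\end{proof}

It remains to prove the lemma. It is the usual computation of the rank of the intersection matrix of a special fibre.

\begin{lemma}\label{lem:vertical}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field $k$, and let $C/R$ be a generically smooth nodal curve. Let $Y_1,\dots,Y_c$ be the irreducible components of $C_k$. As $D$ runs over the Cartier divisors on $C$ supported on $C_k$, the multidegrees of $\OO(D)|_{C_k}$ form a subgroup of finite index in $\{d\in\mathbb Z^c:\sum d_i=0\}$.
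\end{lemma}

\begin{proof}
These bundles are generically trivial, so have total degree zero. We must show that their multidegrees span a group of rank $c-1$.

By (d) the surface $C$ is normal. Let $m\ge 1$ be a common multiple of the thicknesses of the nodes. At a node of thickness $e$ where $Y_i$ meets a different component $Y_j$, choose the coordinates in (d) so that $Y_i=V(x,\pi)$. In the completed local ring, $mY_i$ is then the divisor of $x^{m/e}$, and $x$ restricts to a uniformiser on $Y_j$. At every other point of $Y_i$, the divisor $mY_i$ is cut out by $\pi^m$. Hence $mY_i$ is Cartier.

Put $a_{ij}=\deg\OO(mY_i)|_{Y_j}$. For $i\neq j$, this is positive if $Y_i$ meets $Y_j$ and zero otherwise. Also $\sum_i a_{ij}=0$ for each $j$, since $\sum_i mY_i$ is the divisor of $\pi^m$. Suppose that $v\in\mathbb Q^c$ satisfies $\sum_i v_ia_{ij}=0$ for all $j$. Then
\[
\sum_{i\ne j}a_{ij}(v_i-v_j)=0\qquad\text{for all }j.
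\]
If $v_j$ is a largest entry of $v$, this forces $v_i=v_j$ whenever $Y_i$ meets $Y_j$. Since $C_k$ is connected, $v$ is constant. So the matrix $(a_{ij})$ has rank $c-1$.
\end{proof}

\section{Consequences for sections of the jacobian}

The bounds on orders of torsion points in \cite[\S3]{Hol17} use quasi-compactness only to extend a multiple of a section of $J$ to a group scheme with connected fibres. This can be read off from the proof above.

\begin{corollary}
In the situation of Theorem \ref{thm:main}, suppose that $S$ is noetherian. Then there is an integer $n\ge1$ such that, for every $\sigma\in J(U)$, the section $n\sigma$ extends to a section of $P^0$ over $S$.
\end{corollary}

\begin{proof}
Take $n$ as in Step 3. By \eqref{eq:generate}, multiplication by $n$ on $N$ factors through $H$. Since $\sigma$ extends to $N(S)$, it is enough to show that the smooth surjection $P^0\to H$ is an isomorphism. Its kernel is flat and separated over $S$ and trivial over $U$, so it is trivial. A smooth surjective monomorphism is an isomorphism.
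\end{proof}

\subsection{An example}

The proof of Theorem \ref{thm:main} uses the separatedness of $N$ only in Step 2, and it cannot be dropped. Take $S=\Spec\mathbb C[[u,v]]$ and $U=\{uv\ne0\}$, and consider the regular nodal curve
\[
y^2=\bigl((x-1)^2-u\bigr)\bigl((x+1)^2+v\bigr)
\]
in $\mathbb P_S(1,1,2)$, which is the basic non-aligned curve of \cite{Hol19}. Its fibres are geometrically integral away from the closed point of $S$. So for $T$ smooth over $S$, every divisor on $C_T$ supported over $T\setminus T_U$ is pulled back from $T$, and hence $P(T)\to J(T_U)$ is injective. The \'etale-local extensions of line bundles constructed as in Step 1 therefore glue, and $P$ itself has the N\'eron mapping property. But the closed fibre of $C$ has two components, so the closed fibre of $P$ has component group $\mathbb Z$, and $P$ is not quasi-compact. Non-separated models of this kind are studied in \cite{Poi22} and \cite{HMOP23}.

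\end{document}
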